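# Sequentially Stratified Analysis of "Probabilities of Causation"

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper bounds the probabilities of causation when covariates and intermediate variables with any finite numbers of levels are measured. Kuroki and Cai (2006) narrowed the Tian–Pearl bounds by stratifying on covariates. We narrow their bounds further by a recursion over the intermediate variables, which has a closed form when there is only one. We then determine exactly which causal diagrams make the new bounds sharp, in a class that contains all diagrams without hidden confounding. In the absence of covariates, the lower bound is always sharp if and only if the diagram has no v-structure and at most three intermediate variables. The upper bound also requires a direct arrow from the exposure to the outcome. For every other fixed diagram, computing the sharp bound is strongly NP-hard. For the simplest hard case, the upper bound with one complete mediator, we bound the error of the closed form with the best possible constant.

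## 1 Introduction

Courts and epidemiologists often need to know how likely it is that an exposure was responsible for an outcome. The probability of necessity ($PN$) and the probability of necessity and sufficiency ($PNS$) express this likelihood (Pearl, 2000). Tian and Pearl (2000) bounded them from experimental and observational data, and Kuroki and Cai (2006) obtained narrower bounds by stratification.

Many studies also record variables that lie between the exposure and the outcome. Sharp bounds are known for a binary complete mediator (Dawid et al., 2016), for chains of binary complete mediators (Dawid et al., 2024) and for a binary partial mediator (Demuru et al., 2026). For mediators with more levels, Mueller et al. (2022) improved the upper bound but left the lower bound unchanged, and Shu et al. (2026) gave bounds for multi-valued exposures and outcomes. Xie and Li (2026) formulated the one-mediator problem as a nonconvex program and asked for a tractable alternative.

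For general diagrams, the sharp bounds solve a polynomial program (Zhang et al., 2022), which is NP-hard when the diagram is part of the input (Zaffalon et al., 2020). Zhou and Sun (2026) solved the different problem in which all intermediate values of the individual are known. The aim of this paper is to decide, for each fixed diagram, whether the sharp bounds on $PN$ and $PNS$ can be computed efficiently, and to give them whenever they can.

The idea is to stratify on the *pair* of values that an intermediate variable takes with and without exposure. The distribution of this pair is unknown, so we optimize over it, one variable at a time. The resulting recursion is that of nested, or bicausal, optimal transport (Pflug and Pichler, 2012; Backhoff et al., 2017; see also Cheridito and Eckstein, 2023). Optimal transport has also been used to bound path-specific effects (arXiv:2612.15458). Our main contribution is to determine when a causal model attains the value of the recursion, and to prove hardness in all remaining cases.

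Section 2 describes the data and the model. Section 3 gives the bounds and their properties, Section 4 gives an example, and Section 5 concludes. The longer proofs are in the Appendix.

## 2 Preliminary

Let the exposure $X$ and the outcome $Y$ take the values 0 and 1. We write $V^a$ for the value that a variable $V$ would take if $X$ were set to $a$, and assume consistency, $V=V^X$. Then

$$PNS=P(Y^1=1,Y^0=0),\qquad PN=\frac{P(Y^1=1,Y^0=0\mid X=1)}{P(Y=1\mid X=1)}.$$

Results for the probability of sufficiency follow from those for $PN$ by exchanging labels.

Let $S$ be a set of covariates not affected by $X$, which is an ancestor of $Y$. Let $M_1,\dots,M_n$ be the intermediate variables on the directed paths from $X$ to $Y$, in causal order. Put $M_{n+1}=Y$ and $M=(M_1,\dots,M_{n+1})$. All variables have finitely many levels.

An observational study gives the distribution of $(S,X,M)$, and an experiment gives those of $(S,M^1)$ and $(S,M^0)$. As in Dawid and Musio (2022), we treat the exposure actually received as one more covariate, and call $C=(S,X)$ the *stratum*. By consistency,

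$$P(s,X=a,M^a=m)=P(s,a,m),\qquad P(s,X=1-a,M^a=m)=P(s,M^a=m)-P(s,a,m).$$

Hence the data are equivalent to the two distributions of $(C,M^a)$, $a=0,1$. With $t_+=\max\{t,0\}$ and $\mu_a(c)=P(Y^a=1\mid c)$, the bounds of Kuroki and Cai are

$$\sum_cP(c)\,\{\mu_1(c)-\mu_0(c)\}_+\le PNS\le\sum_cP(c)\min\{\mu_1(c),1-\mu_0(c)\}.\tag{1}$$

Adding the two terms that share a value of $S$ gives their equation (9). Keeping only the terms with $X=1$ and dividing by $P(X=1,Y=1)$ gives their equation (8).

An intermediate variable cannot simply be added to $S$, because the experiment does not then supply $P(Y^a=1\mid s)$ (Mueller et al., 2022). Nor can it narrow (1) without some assumption. Indeed, in each stratum we could couple $Y^1$ and $Y^0$ at either extreme and then draw $M^a$ given $Y^a$. We therefore use the usual assumption of independent errors.

A *diagram* $G$ specifies for each $M_j$ a set $Z_j\subseteq\{X,M_1,\dots,M_{j-1}\}$ of parents and a set $C_j$ of components of $C$. A *model* on $G$ has the form

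$$M_j^a=f_j(Z_j^a,C_j,E_j),\qquad C,E_1,\dots,E_{n+1}\text{ mutually independent}.\tag{2}$$

If $X\in Z_j$, it is set to $a$ in $Z_j^a$, and this is an arrow $X\to M_j$. If $X\in C_j$, it keeps the value actually received, and this represents confounding of the exposure.

When no $C_j$ contains $X$, (2) covers every causal diagram without hidden confounding. Descendants of $X$ that are not ancestors of $Y$ impose no constraint and are dropped. When every $C_j$ equals $C$, (2) says only that the mechanisms respect $G$ and are independent given $(S,X)$. For $n=0$ this is no assumption at all.

We assume that the data come from some model on $G$. They identify the distribution $Q_j(\cdot\mid z,c_j)$ of $f_j(z,c_j,E_j)$ wherever $(z,c_j)$ has positive probability under some $a$. Elsewhere we fix $Q_j$ arbitrarily, which affects no counterfactual considered here. The *sharp bounds* are the minimum and maximum over all models with these $Q_j$.

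## 3 Nonparametric bounds based on sequential stratification

### 3.1 Formulation

Put $\bar C_j=C_1\cup\dots\cup C_j$, with $\bar C_0$ empty. Let $h$ and $h'$ denote values of the first few $M_j$ under $a=1$ and $a=0$, respectively. For complete sequences, let $\ell_{n+1}(h,h',\bar c_{n+1})$ be 1 if $h$ has outcome 1 and $h'$ has outcome 0, and let it be 0 otherwise. For $j=n+1,\dots,1$, define

$$\ell_{j-1}(h,h',\bar c_{j-1})=\sum_{\bar c_j}P(\bar c_j\mid\bar c_{j-1})\,\min_\pi\sum_{m,m'}\pi(m,m')\,\ell_j(hm,h'm',\bar c_j).\tag{3}$$

Here $\pi$ ranges over the couplings of $Q_j(\cdot\mid z,c_j)$ and $Q_j(\cdot\mid z',c_j)$, where $z$ and $z'$ are the parent values determined by $(1,h)$ and $(0,h')$. Put $L=\ell_0$, and define $U$ in the same way with maxima in place of minima. Each minimum is a transportation problem. Thus, for fixed $G$, both numbers can be computed in time polynomial in the size of the data tables.

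When $n=1$, let $q^a=P(Y^a=1\mid M_1^a,C)$ be the risk attached to the intermediate value, and let $H_a(u\mid c)=P(q^a>u\mid c)$.

**Theorem 1.** *Every model on $G$ satisfies $L\le PNS\le U$, and $[L,U]$ is contained in the interval (1). If $n=1$ and $C_1=C_2$, then*

$$L=\sum_cP(c)\int_0^1\{H_1(u\mid c)-H_0(u\mid c)\}_+\,du,\tag{4}$$

$$U=\sum_cP(c)\int_0^1\min\{H_1(u\mid c),\,1-H_0(1-u\mid c)\}\,du.\tag{5}$$

*Proof.* We claim that $P(Y^1=1,Y^0=0\mid\bar C_j,E_1,\dots,E_j)$ is at least $\ell_j$ evaluated at the realized values. For $j=n+1$ equality holds. Given $(\bar C_j,E_1,\dots,E_{j-1})$, the distribution of $(M_j^1,M_j^0)$ is one of the couplings in (3). Given $(\bar C_{j-1},E_1,\dots,E_{j-1})$, the distribution of $\bar C_j$ is $P(\cdot\mid\bar c_{j-1})$. So the claim passes from $j$ to $j-1$, and $j=0$ gives $L\le PNS$. The upper bound follows in the same way.

Drawing the pairs $(M_j^1,M_j^0)$ successively from optimal couplings produces, in each stratum, a pair $(Y^1,Y^0)$ with means $\mu_1(c)$ and $\mu_0(c)$. The Fréchet inequalities then place $L$ and $U$ within (1).

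For $n=1$, the step for $Y$ gives $(q^1-q^0)_+$ for $L$ and $\min\{q^1,1-q^0\}$ for $U$. These are the lengths of the subsets $\{u:q^1>u\ge q^0\}$ and $\{u:q^1>u,\ q^0<1-u\}$ of $[0,1]$. Applying the Fréchet inequalities at each $u$ gives the integrands of (4) and (5), apart from finitely many $u$. Equality holds for all $u$ at once if the quantiles of $q^1$ and $q^0$ are paired in the same order for (4), and in opposite orders for (5). ∎

Since $\int_0^1H_a(u\mid c)\,du=\mu_a(c)$, formula (4) strictly improves (1) exactly when $H_1-H_0$ takes both signs, each on an interval, in some stratum. This cannot happen for a binary complete mediator, which explains why Dawid et al. (2016) found no improvement of the lower bound. It can happen with three levels.

To bound $PN$, we restrict to the subpopulation $X=1$, remove the now constant $X$ from every $C_j$, and divide by $P(Y=1\mid X=1)$. A model for this subpopulation extends to the whole population by using any mechanisms with the correct $Q_j$ at $X=0$. All results below therefore apply to $PN$, with the reduced sets $C_j$.

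### 3.2 Property of the proposed bounds

A *v-structure* is a pair of nonadjacent variables in the same set $Z_j$. We define the *depth* of $G$ to be 0 if $n=0$, and otherwise

$$d(G)=n+\mathbf 1\{C_1\not\subseteq C_2\}+\mathbf 1\{C_{n+1}\not\subseteq C_n\}.$$

In particular, $d(G)=n$ when all the $C_j$ are equal.

**Theorem 2.** *Fix a diagram $G$, with no restriction on the numbers of levels.*

*(i) If $G$ has no v-structure and $d(G)\le3$, then $L$ is the sharp lower bound for all data. If $G$ also has the arrow $X\to Y$, then $U$ is the sharp upper bound for all data.*

*(ii) If the condition in (i) for one of the two bounds fails, then that bound is not sharp for some data. Moreover, computing the corresponding sharp bound is strongly NP-hard. Unless P = NP, it cannot be approximated within $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.*

The proof is in Appendices A and B. Table 1 lists some consequences.

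Table 1: Status of the two bounds

| Diagram | Lower bound | Upper bound |
|---|---|---|
| $n=1$ with $X\to Y$, any $C_j$ | $L$ is sharp | $U$ is sharp |
| $n=1$ without $X\to Y$, any $C_j$ | $L$ is sharp | NP-hard |
| $n=2,3$, all forward arrows, equal $C_j$ | $L$ is sharp | $U$ is sharp |
| $n=2,3$, a chain, equal $C_j$ | $L$ is sharp | NP-hard |
| Two intermediate variables, neither an ancestor of the other | NP-hard | NP-hard |
| $n\ge4$ | NP-hard | NP-hard |

The threshold has a simple explanation. The recursion chooses a separate coupling for each pair of parent values, whereas a model must serve all pairs with one mechanism. For the first two variables this is possible because the relevant pairs can be made to form a forest. For the last intermediate variable it is possible because its levels can be sorted by risk. A fourth variable has neither protection.

The second row includes the front-door diagram, in which $C_1=\emptyset$ and $C_2=\{X\}$. For positive data, the sharp lower bound on $PNS$ is then

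$$\min_\pi\sum_{m,m'}\pi(m,m')\sum_xP(x)\,\{P(Y=1\mid m,x)-P(Y=1\mid m',x)\}_+,$$

where $\pi$ couples $P(m\mid X=1)$ and $P(m'\mid X=0)$.

### 3.3 The upper bound under complete mediation

The simplest hard case is the upper bound for $X\to M_1\to Y$ with $C_1=C_2$. The strata can be treated separately, so we fix one and omit it from the notation. Put $p_m=P(M_1^1=m)$ and $r_m=P(M_1^0=m)$, and let $q_m$ be the risk at level $m$.

Number the levels so that $q_1\le q_2\le\cdots$. The *median level* $m^*$ is the first level with $\sum_{m\le m^*}(p_m+r_m)\ge1$. Also put

$$U^\circ=\max_\pi\sum_{m\ne m'}\pi(m,m')\min\{q_m,1-q_{m'}\},$$

where $\pi$ couples $p$ and $r$.

**Theorem 3.** *The sharp upper bound $U^*$ satisfies $U^*\le U^\circ\le U$, and*

$$U-U^*\le\tfrac12(p_{m^*}+r_{m^*})\min\{q_{m^*},1-q_{m^*}\}\le\tfrac14(p_{m^*}+r_{m^*}).$$

*The constant $1/4$ cannot be reduced, even if $p_{m^*}+r_{m^*}$ is arbitrarily small.*

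The proof is in Appendix C. Thus the error of the closed form (5) is controlled by the mass of a single level. The bound $U^\circ$ is never worse than the pure-mediator bound of Mueller et al. (2022), which replaces $\pi(m,m')$ by $\min\{p_m,r_{m'}\}$.

## 4 Example

Table 2 describes a hypothetical randomized study with one three-level complete mediator.

Table 2: A study with no average effect

| Level | $p_m$ | $r_m$ | $q_m$ |
|---|---|---|---|
| Low | 0.81 | 0.09 | 0.01 |
| Middle | 0.10 | 0.90 | 0.10 |
| High | 0.09 | 0.01 | 0.91 |

The risk is 0.1 in both arms. Hence (1), and also the bounds of Mueller et al. (2022), give only $0\le PN\le1$.

The difference $H_1-H_0$ equals $0.08$ on $[0.10,0.91)$ and is nonpositive elsewhere. So (4) gives $L=0.0648$, and the sharp lower bound is

$$PN\ge0.648.$$

For an exposed subject who has the outcome, causation is therefore more probable than not, although the risk ratio is 1. The same lower bound is sharp if the arrow $X\to Y$ is allowed.

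## 5 Conclusion

We extended stratified bounds on the probabilities of causation to multi-valued intermediate variables, and classified every diagram of the form (2). In each diagram, each sharp bound either equals the value of the recursion for all data or is strongly NP-hard to compute. In the hard cases, $L$ and $U$ remain valid and are no wider than the stratified bounds. The classification does not cover hidden confounding beyond that expressed by (2), nor the additional restrictions supplied by an instrument.

## Appendix

When $f_{n+1}$ can determine $a$ from its arguments, we may replace $Y^0$ by $1-Y^0$. This *flip* is a bijection between the models for the original data and those for the flipped data. It sends $PNS$ to $P(Y^1=1)-PNS$, and it exchanges minima and maxima in (3) in the same way.

### A. Proof of Theorem 2(i)

By the flip, it suffices to treat $L$.

Put $M_0=X$. We first show, by downward induction, that $M_j\to M_{j+1}$ for every $j$. Let $M_i$ be the earliest child of $M_j$. If $i>j+1$, then $M_j$ and $M_{i-1}$ are both parents of $M_i$. They are therefore adjacent, which contradicts the choice of $i$. Every other parent of $M_{j+1}$ is adjacent to $M_j$, so

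$$M_j\in Z_{j+1}\subseteq Z_j\cup\{M_j\}\qquad(1\le j\le n).$$

Consequently $\ell_j$ depends on $h$ and $h'$ only through the corresponding values $z$ and $z'$ of $Z_{j+1}$. The recursion defines it for all pairs of such values.

For fixed $\bar c_j$, this function vanishes when $z=z'$ and satisfies the triangle inequality. Both properties hold for $\mathbf 1\{y=1,y'=0\}$. They are preserved by averaging. They are also preserved by minimizing over couplings, as one sees from the identity coupling and from gluing two couplings along their common margin.

By the proof of Theorem 1, it suffices to construct a model that uses a minimizing coupling at every step, almost surely. We use four constructions.

(a) *The outcome.* Let $q(z,c_{n+1})=Q_{n+1}(1\mid z,c_{n+1})$, and put $Y=\mathbf 1\{E_{n+1}<q\}$ with $E_{n+1}$ uniform on $[0,1]$. For each pair $z,z'$, this gives the minimum $\{q(z,c_{n+1})-q(z',c_{n+1})\}_+$.

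(b) *The variable $M_n$, if $C_{n+1}\subseteq C_n$.* For each $(z,c_n)$, sort the values of $M_n$ by the risk $q$ to which they lead. Generate $M_n$ from one uniform $E_n$ by the inverse distribution function in that order. Both risks are then nondecreasing in $E_n$. As in the proof of (4), this coupling is optimal for every pair $z,z'$.

(c) *The variable $M_1$.* Since $Z_1=\{X\}$, any coupling can be realized for each value of $C_1$.

(d) *The variables $M_1$ and $M_2$, if $n\ge2$ and $C_1\subseteq C_2$.* Fix $c_1$, and let $p$ and $r$ be the distributions of $Z_2^1$ and $Z_2^0$. Their couplings correspond exactly to the couplings of $M_1^1$ and $M_1^0$. Among those that are optimal for the cost $\ell_1$, choose one with the largest diagonal mass.

If it charged both $(z_1,z)$ and $(z,z_2)$ with $z_1\ne z\ne z_2$, we could move mass to $(z_1,z_2)$ and $(z,z)$ at no extra cost. Hence its off-diagonal part transports $(p-r)_+$ to $(r-p)_+$, and these have disjoint supports. Replace that part by an optimal vertex of this transportation polytope. Its support is then a forest on the values of $Z_2$. Use the resulting coupling for $M_1$.

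Now fix $c_2$, which determines $c_1$ and hence the forest. On each edge $(z,z')$, choose a minimizing coupling of $Q_2(\cdot\mid z,c_2)$ and $Q_2(\cdot\mid z',c_2)$. Root each tree and sample outwards along its edges. This gives a random table $z\mapsto f_2(z,c_2,E_2)$ with the correct margins and all the chosen couplings. On a diagonal pair, the table gives the identity coupling, whose cost is zero.

Construction (a) is always used. In addition, use (c) if $n=1$. If $n=2$, then $d(G)\le3$ allows either (d), or (c) and (b). If $n=3$, it allows (d) and (b). ∎

### B. Proof of Theorem 2(ii)

We reduce from three problems: balanced complete bipartite subgraph, graph 3-colourability, and numerical matching with target sums. All are NP-complete, the last in the strong sense (Garey and Johnson, 1979, problems GT24, GT4 and SP17).

We specify the data through the $Q_j$. Covariates that are not mentioned are constant. The received exposure is an independent fair coin. Unless it is given a role below, we argue conditionally on it, so the proofs also cover $PN$.

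In Cases 1 and 2, every intermediate variable carries $a$ as a label copied from a parent. It is *blank* if it carries nothing else. The flip is then available, so these two cases need only treat the lower bound.

**Case 1: a v-structure $A\to W\leftarrow B$, with $A$ and $B$ intermediate.**

Let $\Gamma$ be a bipartite graph with both sides numbered $1,\dots,k$, and let $b\le k$. Let $A$ and $B$ be uniform on $\{1,\dots,k\}$ under both exposures. Let $W$ be the indicator of $\{A\le b,B\le b\}$ when $a=1$, and of $\{(A,B)\in\Gamma\}$ when $a=0$. Copy this indicator along a path to $Y$, and leave all other intermediate variables blank.

The parents of $A$ and $B$ are deterministic given $a$. So $(A^1,A^0)$ and $(B^1,B^0)$ are arbitrary independent couplings, and

$$PNS=P\{A^1\le b,\ B^1\le b,\ (A^0,B^0)\notin\Gamma\}.$$

By Birkhoff's theorem, the minimum is attained when both couplings are permutations. It is therefore 0 if $\Gamma$ contains $K_{b,b}$, and at least $1/k^2$ otherwise.

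For the 6-cycle and $b=2$, the minimum is positive but $L=0$. To see this, suppose that $A$ precedes $B$. The recursion may then couple $B^1\in\{1,2\}$ with the two neighbours of $A^0$.

**Case 2: no v-structure, and $d(G)\ge4$.**

As in Appendix A, $G$ contains the path $X\to M_1\to\dots\to Y$. Form the list consisting of

- one member of $C_1\setminus C_2$, if there is one;
- then $M_1,\dots,M_n$;
- then one member of $C_{n+1}\setminus C_n$, if there is one.

Call its first four entries $I,D,R,J$. The variables $D$ and $R$ are intermediate. If $I$ or $J$ is a covariate, the mechanism of $R$ does not use it. If both are covariates, they may be the same variable.

Let $\Gamma$ be a graph with at least one edge. Let $\Delta$ be the set of its $k$ incidences $\delta=(\delta_1,\delta_2)$, where $\delta_1$ is an endpoint of the edge $\delta_2$. A *colour* of a vertex is one of three colours. A colour of an edge or of an incidence is one of the six proper colourings of that edge. Define the data as follows.

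- $I$ is uniform on $\{1,2\}$. If it is intermediate, this applies to $I^0$, which we write as $I$, while $I^1$ is blank.
- $D^1$ is uniform on $\Delta$. Given $I=i$, the variable $D^0$ is distributed as $\delta_i$ for a uniform $\delta$.
- $R^a$ consists of $D^a$ and a uniformly random colour of $D^a$.
- $J$ is uniform on $\{1,2\}$, independently of the preceding variables unless it coincides with $I$. If it is intermediate, it also copies $R$, and later intermediate variables copy it.

A coloured incidence determines a coloured vertex and a coloured edge. Denote these by $v_1(R^1)$ and $v_2(R^1)$. Let $g$ be a bijection from the $N$ coloured vertices and edges to $\{1/N,\dots,1\}$. Put $g_i^1=g(v_i(R^1))$. Put $g_i^0=g(R^0)$ if $I=i$, and $g_i^0=1$ otherwise; note that $R^0$ reveals $I$. Finally, give $Y^a$ the risk

$$\tfrac12\,(J^a-1+g^a_{J^a}).$$

Suppose that $\Gamma$ is 3-colourable. Let the error of $R$ be a proper colouring with its colours permuted uniformly at random. Take $D^0=(D^1)_I$ and $J^1=J^0$, and use construction (a) for $Y$. Then $g_i^1\le g_i^0$ for both $i$, so $PNS=0$.

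Conversely, consider any model. Let $\Omega_i=\{I=J=i\}$ if $J$ is a covariate, and $\Omega_i=\{I=i\}$ otherwise. We claim that

$$PNS\ge\tfrac18\sum_{i=1}^2E\{(g_i^1-g_i^0)_+\mid\Omega_i\}.\tag{6}$$

If $J$ is a covariate, then $PNS\ge\frac12E(g_J^1-g_J^0)_+$ and $P(\Omega_i)\ge1/4$. If $J$ is intermediate, both risks increase with $J$, so the coupling $J^1=J^0$ is optimal. Then $PNS\ge\frac14\sum_iE(g_i^1-g_i^0)_+$ and $P(\Omega_i)=1/2$. This proves (6).

Given $\Omega_i$, the variables $v_i(R^1)$ and $R^0$ have the same distribution. The expectation in (6) is therefore half of $E\{|g_i^1-g_i^0|\mid\Omega_i\}$, and

$$PNS\ge\frac1{16N}\sum_iP\{v_i(R^1)\ne R^0\mid\Omega_i\}.$$

All nonconstant arguments of the mechanism of $R$ are determined by $D^a$. So $R^a=\tau(D^a)$ for a random table $\tau$ that is independent of $D^1$, $D^0$ and the events $\Omega_i$. If $v_i(\tau(\delta))=\tau(\delta_i)$ for all $\delta$ and $i$, then $\tau$ colours the vertices properly.

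If $\Gamma$ is not 3-colourable, every table therefore fails this equation for some $\delta$ and $i$. On $\Omega_i\cap\{D^1=\delta\}$ we then have $v_i(R^1)\ne R^0$, whether or not $D^0=\delta_i$. Since $P(D^1=\delta\mid\Omega_i)=1/k$, we obtain $PNS\ge1/(16Nk)$.

On the other hand, $L=0$ for every $\Gamma$, including $K_4$. The recursion may take $D^0=(D^1)_I$, then $R^0=v_I(R^1)$, and then $J^1=J^0$.

**Case 3: a v-structure $X\to W\leftarrow B$, or, for the upper bound, no arrow $X\to Y$.**

In the second situation put $B=Y$. In both, $X$ is not a parent of $B$. Choose a directed path from $X$ to $B$. Let $A$ be its first intermediate variable, and let the variables between $A$ and $B$ copy $A$. Give $A^1$ and $A^0$ distributions $p$ and $r$ on $k$ levels. Let $B$ be binary with constant risk $q=(k-1)/(2k)$.

For the upper bound, copy $B$ along a path to $Y$. For the lower bound, put $W=B$ when $a=1$ and $W=1-B$ when $a=0$, and copy $W$ to $Y$. All other intermediate variables are constant.

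Then $B^a=\tau(A^a)$ for a random binary table $\tau$, independent of $(A^1,A^0)$, whose entries have mean $q$. The $PNS$ equals $q-\omega$ or $\omega$, respectively, where

$$\omega=\sum_{m,m'}\pi(m,m')\,P\{\tau(m)=\tau(m')=1\}$$

and $\pi$ is any coupling of $p$ and $r$. Since $q<1/2$, the recursion can always make $B^1=B^0=1$ impossible. Both assertions of (ii) will follow once we show that it is hard to decide whether a model can do so.

Numerical matching with target sums gives two lists of $t$ positive integer sizes and $t$ targets. It asks for pairs, with one size from each list, whose sums are the targets. We may assume that the sizes and the targets have the same total. We make three changes.

1. Add a sufficiently large number to the second list and to the targets. The sizes may then be paired freely.
2. If $t$ is even, add two equal, much larger sizes, and their sum as a target.
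3. Replace each size $\alpha$ by $2\alpha+1$ and each target $\beta$ by $2\beta+2$.

Now $t$ and all $2t$ sizes are odd, all targets are even, and the numbers remain polynomially bounded.

Put $k=3t$, $\Lambda=2t+1$ and $T=2t+\Lambda\sum\beta$. Create one level for each size and one for each target, with

$$T\,(p_m,r_m)=(1,\ \Lambda\alpha+1)\ \text{ for a size }\alpha,\qquad T\,(p_m,r_m)=(\Lambda\beta,\ 0)\ \text{ for a target }\beta.$$

Suppose that a matching exists. Arrange the levels in a cycle of blocks (size, target, size). Send mass $\Lambda\alpha/T$ from each target to each adjacent size $\alpha$, and mass $1/T$ in both directions between adjacent sizes. This is a coupling of $p$ and $r$. Let $\tau$ indicate a uniformly random rotation of an independent set of $(k-1)/2$ vertices of the cycle. Then $\omega=0$.

Conversely, suppose that some model has $\omega<1/(kT)$. Since $\omega$ is linear in $\pi$, we may take $\pi$ to be a vertex of the transportation polytope. Its entries are then multiples of $1/T$. Let $\Gamma$ be its support, regarded as an undirected graph on the levels, possibly with loops.

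First, $\Gamma$ is not bipartite. Otherwise one side would have $\sum(p_m+r_m)=1$. If that side contained $\nu$ sizes, and its sizes and targets had total $\sigma$, we would have

$$2\nu+\Lambda\sigma=2t+\Lambda\textstyle\sum\beta.$$

Since $|2\nu-2t|<\Lambda$, this forces $\nu=t$ and $\sigma=\sum\beta$. But then $\sigma$ is odd, while $\sum\beta$ is even.

Second, $\Gamma$ has no odd cycle of length $l<k$, where a loop has length 1. A set of $j$ vertices on such a cycle spans at least $j-(l-1)/2$ of its edges. So such a cycle would give

$$\omega\ge\frac1T\Big(lq-\frac{l-1}2\Big)=\frac{k-l}{2kT}\ge\frac1{kT}.$$

Hence $\Gamma$ contains a cycle through all $k$ levels. It has no other edge, since a chord would create a shorter odd cycle.

No two targets are adjacent, because targets receive no mass. Each size has a neighbouring size, because it must send out mass $1/T$. Thus at least two sizes lie between consecutive targets, and by counting, exactly two do. Each size therefore receives $1/T$ from its neighbouring size and $\Lambda\alpha/T$ from its neighbouring target. So every target is the sum of its two neighbours, and a matching exists.

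**Completion of the proof.** The three cases exhaust all failures of the conditions in (i). In each, the tables have polynomial size and polynomially bounded denominators. The sharp bounds for positive and negative instances differ by an inverse polynomial. This proves (ii). ∎

The zeros in these tables are not essential for hardness. Mix each $Q_j$ with the uniform distribution, with weight $\varepsilon$. A model for either family of distributions becomes a model for the other if we alter the output of each mechanism, using fresh noise, with probability at most $\varepsilon$. The sharp bounds on $PNS$ therefore move by at most $2(n+1)\varepsilon$.

### C. Proof of Theorem 3

The outcomes agree whenever $M_1^1=M_1^0$. Together with the Fréchet inequality for the other pairs, this gives $U^*\le U^\circ\le U$.

Generate $M_1^1$ and $M_1^0$ by their inverse distribution functions at $\xi$ and $1-\xi$, where $\xi$ is uniform. This coupling attains the maximum that defines $U$. By the definition of $m^*$, the two levels are almost surely neither both below $m^*$ nor both above it.

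Let $E$ be uniform. Use the rule $Y=\mathbf 1\{E<q_m\}$ for $m<m^*$ and the rule $Y=\mathbf 1\{E>1-q_m\}$ for $m>m^*$. At $m^*$, choose between the two rules by a fair coin that is part of the error of $Y$.

If levels $m$ and $m'$ use different rules, the probability of $\{Y^1=1,Y^0=0\}$ is $\min\{q_m,1-q_{m'}\}$, and nothing is lost. If they use the same rule, the probability is $(q_m-q_{m'})_+$, and the loss is

$$\min\{q_m,\ q_{m'},\ 1-q_m,\ 1-q_{m'}\}.$$

The same rule is used with probability 1 when both levels equal $m^*$, with probability $1/2$ when exactly one does, and never otherwise. Its total probability is $(p_{m^*}+r_{m^*})/2$, and the loss on that event is at most $\min\{q_{m^*},1-q_{m^*}\}$. This proves the inequality.

For optimality, let $k$ be odd, with $p_m=r_m=1/k$ and $q_m=1/2$ for all $k$ levels. Then $U=1/2$. Every table of outcomes takes one value on at least $(k+1)/2$ levels, so $P(Y^1=Y^0)\ge1/k$ in every model. Since $Y^1$ and $Y^0$ have equal means,

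$$PNS=\tfrac12P(Y^1\ne Y^0)\le\tfrac12-\tfrac1{2k}=U-\tfrac14(p_{m^*}+r_{m^*}).\qquad∎$$
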